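\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\so}{\mf{so}}
\newcommand{\su}{\mf{su}}
\newcommand{\ex}[2]{\mf e_{#1(#2)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{The maximal torus theorem without compactness:\\ covering o-minimal and Lie groups by conjugates of a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berarducci and Edmundo proved that a definably compact, definably connected group is the union of the conjugates of a maximal torus. We remove the compactness hypothesis. In every definably connected group in an o-minimal structure, and in every connected Lie group, we determine all definable (respectively closed) subgroups that contain the solvable radical and whose conjugates cover the group. The minimal ones are explicit, and are all conjugate unless a split factor $\mf{sl}_{2n+1}$ occurs. In particular we determine which of these groups have no proper covering subgroup.
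\end{abstract}

\section{Introduction}

A subgroup $H$ \emph{covers} a group $G$ if $G=\bigcup_{g\in G}gHg^{-1}$. Equivalently, every element of $G$ has a fixed point on $G/H$.

\subsection*{Previous results}

A compact connected Lie group is covered by a maximal torus (Cartan), and a connected complex linear algebraic group by a Borel subgroup (Borel). Berarducci \cite{Ber} proved that a definably compact, definably connected group in an o-minimal expansion of a real closed field is covered by any maximal torus, that is, by any maximal definably connected abelian subgroup. Edmundo \cite{Edm} gave another proof, in arbitrary o-minimal structures.

For noncompact definable groups, the strongest results I know use several subgroups and give only density. Baro, Jaligot and Otero \cite{BJO} showed that the Cartan subgroups fall into finitely many conjugacy classes. Baro, Berarducci and Otero \cite{BBO} showed that their union is dense.

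A Lie group with no proper closed covering subgroup is called \emph{topologically invariably generated}. Solvable groups have this property (Wiegold \cite{Wie}), and so does $\mathrm{SL}_2(\R)$ (Goffer and Noskov \cite{GN}). Compact and complex semisimple groups do not, nor does $\mathrm{SL}_n(\R)$ for $n\ge3$; see \cite{KLS,GN}. I know of no previous classification, either of the covering subgroups of the noncompact real simple groups or of the groups that have a proper one.

\subsection*{New results}

Let $\g$ be a real simple Lie algebra. Its \emph{standard subalgebras} are the $\Int(\g)$-conjugates of those in the following table, where $d=\max(0,p-2q)$.
\[
\begin{array}{l|l}
\g&\text{standard subalgebra}\\ \hline
\text{compact}&\text{a Cartan subalgebra}\\
\text{quasi-split (e.g.\ split or complex)}&\text{any fundamental parabolic subalgebra}\\
\mf{sl}_n(\HH)&\text{the upper triangular elements with entries in }\C\\
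\su(p,q),\ p>q\ge1&\mf s(\mf u(p-d,q)\oplus\mf u(1)^d)\\
\mf{sp}(p,q),\ p\ge q\ge1&\mf u(p-d,q)\oplus\mf u(1)^d\\
\so(p,q),\ p>q\ge1,\ pq\text{ even}&\so(p-2k,q)\oplus\so(2)^k,\quad k=\lfloor d/2\rfloor\\
\so(p,q),\ p>q\ge1,\ pq\text{ odd}&(\R\oplus\so(V_0)\oplus\so(2)^k)\ltimes(V_0\oplus P_1),\quad k=\lceil d/2\rceil\\
\so^*(2n)&\mf u(\lceil n/2\rceil,\lfloor n/2\rfloor)\\
\ex7{-5}&\g\\
\mf f_{4(-20)}&\mf z(\mf s_2)=\su(2,1)\oplus\mf s_2\\
\ex6{-14}&\mf z(\mf s_1)=\su(4,2)\oplus\mf s_1\\
\ex6{-26}&\text{a Borel subalgebra of }\mf z(\mf s_2)=\mf{sl}_3(\C)\oplus\mf s_2\\
\ex7{-25}&\mf z(\mf s_2)=\su(3,3)\oplus\mf s_2\\
\ex8{-24}&\mf z(\mf s_1)=\ex7{-5}\oplus\mf s_1
\end{array}
\]
Rows that overlap agree. The entries have the following meaning.
\begin{itemize}
\item A \emph{fundamental parabolic} is the sum of the nonnegative eigenspaces of $\ad Y$, for $Y$ generic in the split part of a fundamental (maximally compact) Cartan subalgebra. It equals $\g$ if $\g$ has a compact Cartan subalgebra.
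\item For $pq$ odd, the stabilizer of an isotropic line is $(\R\oplus\so(V'))\ltimes V'$, where $V'=\R^{p-1,q-1}$. We write $V'=V_0\perp P_1\perp\dots\perp P_k$ with positive definite planes $P_j$, and put $P_1=0$ if $k=0$.
\item In the last five rows, $\mf z$ denotes the centralizer. The semisimple anisotropic kernels are $\so(7)$, $\so(6)$, $\so(8)$, $\so(8)$, $\so(8)$. The compact abelian subalgebra $\mf s_n$ is spanned by the $i\gamma^\vee$, for $\gamma$ in a subsystem of type $A_n$ of the roots of this kernel. It is unique up to conjugacy.
\end{itemize}
The classification of simple Lie algebras is the same over all real closed fields, and the table makes sense over each of them.

Let $G$ be a definably connected group in an o-minimal structure, and let $R$ be its largest solvable normal subgroup, which is definable. By \cite[Theorem 4.1 and \S2]{PPS}, there is a definable isomorphism
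\[
G/R\cong G_1\times\dots\times G_m,\qquad G_i=\Aut(\g_i)^0,
\]
where $\g_i$ is a simple Lie algebra over a definable real closed field $F_i$. The same decomposition holds for a connected Lie group, with $F_i=\R$. A \emph{standard subgroup} of $G$ is the preimage of $\prod_iN_{G_i}(\mf b_i)^0$, where each $\mf b_i\subseteq\g_i$ is standard. The group $N_{G_i}(\mf b_i)^0$ has Lie algebra $\mf b_i$, because $\mf b_i$ contains a Cartan subalgebra.

\begin{main}\label{A}
Let $G$ be a definably connected group in any o-minimal structure and $H$ a definable subgroup, or let $G$ be a connected Lie group and $H$ a closed subgroup.
\begin{enumerate}
\item Every standard subgroup covers $G$.
\item If $H$ covers $G$, then $HR$ contains a standard subgroup.
\item Suppose that $R$ is central, or that $R\subseteq H$, or that $H$ is a maximal proper definable (respectively closed) subgroup. Then $H$ covers $G$ if and only if it contains a standard subgroup.
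\item The standard subgroups form $\prod(n_i+1)$ conjugacy classes, the product being over the factors $\g_i\cong\mf{sl}_{2n_i+1}(F_i)$.
\end{enumerate}
\end{main}

If $G$ is definably compact, then $R=Z(G)$, and comparing (3) with \cite{Ber,Edm} identifies the standard subgroups with the maximal tori. Thus their theorem is the case of (1) in which only the first row of the table occurs and $G$ is definably compact.

\begin{maincor}\label{B}
A group $G$ as in Theorem \ref{A} has no proper definable (respectively closed) covering subgroup if and only if every $\g_i$ is one of
\begin{gather*}
\su(p,q)\ \ (1\le q\le p\le2q),\qquad \so(p,q)\ \ (1\le q\le p\le 2q+1,\ pq\text{ even}),\qquad\mf{sp}_{2n}(\R),\\
\g_{2(2)},\quad\mf f_{4(4)},\quad\ex62,\quad\ex77,\quad\ex7{-5},\quad\ex88 .
\end{gather*}
\end{maincor}

In particular, this classifies the topologically invariably generated connected Lie groups.

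\begin{maincor}\label{C}
A group $G$ as in Theorem \ref{A} is covered by some solvable subgroup if and only if every $\g_i$ is compact, complex, $\mf{sl}_n(\HH)$, $\so(2n+1,1)$ or $\ex6{-26}$.
\end{maincor}

These results follow from a statement about real simple groups.

\begin{main}\label{D}
Let $\g$ be a real simple Lie algebra, $G=\Int(\g)$, and $\h\subseteq\g$ a subalgebra. The following are equivalent.
\begin{enumerate}
\item[(i)] The analytic subgroup with Lie algebra $\h$ covers $G$.
\item[(ii)] $\h$ contains a conjugate of every Cartan subalgebra and of every nilpotent element of $\g$.
\item[(iii)] $\h$ contains a standard subalgebra.
\end{enumerate}
\end{main}

Sections \ref{classical} and \ref{exceptional} prove (iii)$\Rightarrow$(i), Section \ref{necessity} proves (ii)$\Rightarrow$(iii), and Section \ref{end} completes all the proofs.

Some hypothesis is needed in Theorem \ref{A}(3): the Euclidean group $\mathrm{SO}(2k)\ltimes\R^{2k}$ is covered by $\mathrm{SO}(2)^k\ltimes\R^2$. We do not classify the covering subgroups that fail to contain a noncentral radical.

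\section{Notation and tools}

For real structure theory see \cite{Kn}, and for nilpotent orbits see \cite{CM}. Write $\g=\mf k\oplus\mf p$ for a Cartan decomposition with involution $\theta$, and $K$ for the corresponding maximal compact subgroup of $G=\Int(\g)$. Let $\mf a\subseteq\mf p$ be maximal abelian, $\mf m=\mf z_{\mf k}(\mf a)$, and $\mf c=\mf t\oplus\mf a$ a maximally split Cartan subalgebra. Let $\Sigma$ be the restricted root system, and $\sigma$ complex conjugation on the roots. The centralizer in $G$ of an abelian subalgebra of $\mf k$ is connected, by the Cartan decomposition and the corresponding fact for $K$.

\begin{lemma}\label{jordan}
Let $x$ be a real point of a reductive algebraic group. Then $x=s\exp e$ with $s=x_e\exp Y$, where $e$ belongs to an $\mf{sl}_2$-triple $(e,h,f)$, possibly zero, and $x_e$, $Y$ and the triple commute with one another. Moreover, for some Cartan involution,
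\[
\theta x_e=x_e,\qquad\theta Y=-Y,\qquad\theta h=-h,\qquad\theta e=-f .
\]
\end{lemma}

\begin{proof}
Take the real Jordan decomposition, and apply the Jacobson--Morozov theorem in the centralizer of $s$. The algebraic group generated by $s$ and this $\mathrm{SL}_2$ is reductive, so some Cartan involution preserves it \cite{Mos}. This involution fixes $x_e$ and negates $Y$. Conjugating it by an element of the $\mathrm{SL}_2$ gives the last two equations.
\end{proof}

The next lemma is Weil's fixed point argument, which is also the method of \cite{Ber}.

\begin{lemma}\label{lefschetz}
A connected linear reductive group $L$ is covered by the analytic subgroup $P$ of any fundamental parabolic subalgebra.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, a suitable maximal compact subgroup is transitive on $L/P$, with a stabilizer containing a maximal torus. So $L/P$ is a compact manifold of positive Euler characteristic (Hopf--Samelson). Every element of $L$ acts by a map homotopic to the identity, and hence has a fixed point by Lefschetz's theorem.
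\end{proof}

For the exceptional algebras we use three standard tables. Nodes have Bourbaki's numbering, \emph{norm} means squared length, and roots of type $E$ have norm $2$.

\medskip\noindent\textbf{(T1) Real forms} \cite{Ara,Kn}. The noncompact forms of type $E$ that are not quasi-split are:
\[
\begin{array}{c|ccccc}
&\ex6{-14}&\ex6{-26}&\ex7{-25}&\ex7{-5}&\ex8{-24}\\ \hline
\text{black Satake nodes}&3,4,5&2,3,4,5&2,3,4,5&2,5,7&2,3,4,5\\
\Sigma&BC_2&A_2&C_3&F_4&F_4\\
\text{roots of }\mf k&D_5&F_4&E_6&D_6+A_1&E_7+A_1
\end{array}
\]
The restricted roots of $\ex6{-26}$ have norm $1$. The other four algebras have compact Cartan subalgebras. Their longest restricted roots have multiplicity one, and are exactly the real roots of $\mf c$.

\medskip\noindent\textbf{(T2) Subsystems} \cite{Dyn,Osh}. Subsystems of $E_6$, $E_7$ or $E_8$ of the same type are conjugate under the Weyl group, except that each of the following types has two classes:
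\begin{align*}
E_7:&\quad 3A_1,\ 4A_1,\ A_3+A_1,\ A_3+2A_1,\ A_5,\ A_5+A_1;\\
E_8:&\quad 4A_1,\ A_3+2A_1,\ 2A_3,\ A_5+A_1,\ A_7 .
\end{align*}
In $E_8$, one class consists of Levi subsystems, and the other lies in $D_4,D_5,D_6,E_6,E_7$ respectively. In $E_6,E_7,E_8$ we have $A_1^\perp=A_5,D_6,E_7$. In $F_4,E_6,E_7$ we have $A_2^\perp=A_2,2A_2,A_5$.

\medskip\noindent\textbf{(T3) Distinguished nilpotents} \cite[Chapter 8]{CM}. A distinguished nilpotent is regular in type $A$, and has Jordan blocks of distinct odd sizes in type $D$. In type $E$, its weighted Dynkin diagram is nonzero at one of the nodes $3,4,5$, and in $E_7$ also at node $7$. The orbit of a distinguished nilpotent of a complex Levi subalgebra $\mf l$ meets a Levi subalgebra $\mf l'$ only if $\mf l$ is conjugate into $\mf l'$.

\medskip
The isomorphism types of the $\mf z(\mf s_n)$ in the introduction follow from (T2), since these centralizers contain both $\mf a$ and a fundamental Cartan subalgebra.

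\section{Covering: quasi-split and classical algebras}\label{classical}

We show that the analytic subgroup of a standard subalgebra covers. The compact case is Cartan's theorem, and the quasi-split case is Lemma \ref{lefschetz}. For the other classical algebras we may work in the usual connected matrix groups. The facts needed could be extracted from the normal forms in \cite{BC}, but we give direct proofs.

\begin{lemma}\label{planes}
Every $x\in\mathrm U(p,q)$ has at least $p-2q$ mutually orthogonal positive eigenlines. Every $x\in\mathrm O(p,q)$ acts by rotations on at least $\lfloor(p-2q-1)/2\rfloor$ mutually orthogonal positive definite planes. If $x\in\mathrm{SO}(p,q)^0$, it does so on at least $\lfloor(p-2q)/2\rfloor$ such planes.
\end{lemma}

\begin{proof}
Apply Lemma \ref{jordan}. The involution $\theta$ corresponds to a splitting $V=V_+\perp V_-$ into definite subspaces. The element $x_e$ preserves both, while $Y$, $h$ and $e+f$ map each into the other. Choose $t\in\R$ with $\ker(Y+th)=\ker Y\cap\ker h$, and let $U$ be the kernel of the $x_e$-equivariant map
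\[
V_+\to V_-\oplus V_-,\qquad v\mapsto\bigl((Y+th)v,\ (e+f)v\bigr).
\]
Then $\dim U\ge p-2q$. Since $h$ and $e+f$ generate the $\mf{sl}_2$, the element $x$ acts on $U$ as $x_e$. The spectral theorem gives the first two claims, and also the third if $\dim U>p-2q$.

If $\dim U=p-2q$, then $V_+/U\cong V_-\oplus V_-$. For $x\in\mathrm{SO}(p,q)^0$ this gives $\det(x|_U)=\det(x_e|_{V_+})=1$, which proves the third claim.
\end{proof}

This settles $\su(p,q)$, and $\so(p,q)$ for $pq$ even. Indeed, $x$ centralizes the compact torus that rotates the required number of lines or planes. The centralizer of this torus is connected, and its Lie algebra is standard.

\paragraph{The algebra $\so(p,q)$ with $pq$ odd.}
The stabilizer of an isotropic line is a fundamental parabolic. By Lemma \ref{lefschetz} we may assume that $x\in(\R_{>0}\times\mathrm{SO}(V')^0)\ltimes V'$, and regard $x$ as an affine map of $V'$. By Lemma \ref{planes} for the signature $(p-1,q-1)$, we may assume that $x$ is the product of an affine map of $V_0$ and an affine map of $P_1\perp\dots\perp P_k\cong\C^k$ with diagonal linear part.

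After conjugating by a translation, the translation vector of the second map is fixed by its linear part. Conjugating by a suitable element of $\mathrm U(k)$ keeps the linear part diagonal and moves this vector into $P_1$. Now $x$ lies in the required analytic subgroup.

\paragraph{The quaternionic algebras.}
Let $x$ lie in $\mathrm{SL}_n(\HH)$, $\mathrm{Sp}(p,q)$ or $\mathrm{SO}^*(2n)$, acting on a right $\HH$-space $V$. In the last two cases, let $*$ be the adjoint for the invariant Hermitian or skew-Hermitian form.

The real algebra generated by $s,e,f$ is a product of real and complex matrix algebras, and the centre of each complex factor is generated by $s$. Its commutant $\mathcal A$ in $\mathrm{End}_\HH(V)$ is therefore a product of quaternionic and complex matrix algebras, with the same centre. So $\mathcal A$ contains an element $Z$ with $Z^2=-1$.

When there is a form, $\mathcal A$ is $*$-stable, and we can also arrange $Z^*=-Z$, factor by factor:
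\begin{itemize}
\item On two factors exchanged by $*$, take $Z_1-Z_1^*$, where $Z_1^2=-1$ in the first factor.
\item On a stable complex factor, $*$ is nontrivial on the centre because $s^*=s^{-1}\ne s$. Take the central element $i$.
\item On a stable quaternionic factor, $*$ is the adjoint for a diagonal form with entries $\pm1$ or with entries $i$. Take $\mathrm{diag}(i,\dots,i)$.
\end{itemize}
Then $W=\{v:Zv=vi\}$ is a complex subspace, stable under $s,e,f$, with $V=W\oplus Wj$. The form takes complex values on $W$.

For $\mathrm{SL}_n(\HH)$, triangularize $x|_W$. For $\mathrm{Sp}(p,q)$, apply Lemma \ref{planes} to $x|_W\in\mathrm U(p,q)$.

For $\mathrm{SO}^*(2n)$, first split $V$ into orthogonally indecomposable submodules $V_\nu$ for $s,e,f$, and construct $W_\nu\subseteq V_\nu$ in each. On $W_\nu$, $i$ times the form is Hermitian, say of signature $(a_\nu,b_\nu)$. As $W_\nu$ is semisimple and orthogonally indecomposable, it is either a sum of two totally isotropic submodules or an irreducible $\mf{sl}_2$-module. In both cases $|a_\nu-b_\nu|\le1$. Replacing $W_\nu$ by $W_\nu j$ exchanges $a_\nu$ and $b_\nu$. We can therefore give $\bigoplus W_\nu$ the signature $(\lceil n/2\rceil,\lfloor n/2\rfloor)$, as required.

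\section{Covering: exceptional algebras}\label{exceptional}

\begin{lemma}\label{qs}
Let $\mf j$ be a real semisimple algebra of real rank at most $4$ whose complexification is simply laced. If $\mf j$ contains a nilpotent element that is distinguished in $\mf j_\C$, then $\mf j$ is quasi-split.
\end{lemma}

\begin{proof}
We may assume that $\mf j$ is absolutely simple. The neutral element of a real $\mf{sl}_2$-triple is conjugate to a dominant element of a maximal split subspace. So the weighted Dynkin diagram vanishes at the black Satake nodes. By (T1) and (T3), this settles types $A$ and $E$.

In $\so^*(2n)$ the complex Jordan blocks come in pairs, so no nilpotent is distinguished. Consider $\so(p,q)$ with $p\ge q$ and $p+q$ even, and a nilpotent with $b$ blocks of distinct odd sizes. Then $b$ is even, $p-q\le b$, and $q\ge0+1+\dots+(b-1)$. As $q\le4$, we get $b=2$, and so $p-q\le2$.
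\end{proof}

\begin{lemma}\label{triality}
Let $\g$ be $\ex6{-26}$ or $\ex7{-25}$. Suppose that the restrictions to $\mf a$ of two roots $\alpha,\beta$ have norm $1$ and inner product $-1/2$. Then some subsystem $A_2$ of the roots of $\mf m$ is orthogonal to $\alpha,\sigma\alpha,\beta,\sigma\beta$. The same holds for a single root whose restriction has norm $1$.
\end{lemma}

\begin{proof}
The restrictions to $\mf t$ are weights of $D_4$ of norm $1$, and their inner product lies in $\frac12+\mathbb Z$. Up to an automorphism of $D_4$, they are $(1,0,0,0)$ and $\pm\frac12(1,1,1,1)$. Both are orthogonal to $(0,1,-1,0)$ and $(0,0,1,-1)$.
\end{proof}

\begin{prop}\label{torus}
\begin{enumerate}
\item[(a)] In each of the last five rows of the table, every $x\in G$ centralizes a conjugate of the indicated $\mf s_n$.
\item[(b)] Every $x\in\Aut(\ex7{-25})$ centralizes an $\Int(\ex7{-25})$-conjugate of $\mf s_1$.
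\end{enumerate}
\end{prop}

Since $Z_G(\mf s_n)$ is connected, part (a) completes the proof of (iii)$\Rightarrow$(i). For $\ex6{-26}$ one also applies Lemma \ref{lefschetz} to $Z_G(\mf s_2)$. Part (b) is needed for the induction.

\begin{proof}
Write $x$ as in Lemma \ref{jordan}.

First let $\g=\mf f_{4(-20)}$. If $e=0$, then $x$ centralizes a Cartan subalgebra. Both classes of Cartan subalgebras, the compact and the maximally split, have a member containing $\mf s_2$.

If $e\ne0$, we may assume that $h\in\mf a$ and that $e$ lies in one of the two positive restricted root spaces. As $s$ fixes $h$ and $e$, it lies in $M=Z_K(\mf a)=\mathrm{Spin}(7)$. This group is transitive on the spheres of the two root spaces, with connected stabilizers $G_2$ and $\mathrm{Spin}(6)$. Both root spaces meet $\mf z(\mf s_2)$ nontrivially, so we may assume that $\mf s_2$ centralizes $e$. Then $s$ is conjugate in $Z_M(e)$ into a maximal torus containing $\exp\mf s_2$. This proves (a) for $\mf f_{4(-20)}$.

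For type $E$ we use induction on $\dim\g$. Let $\mf r$ be the centralizer in $\g$ of $s,e,h,f$. It is $\theta$-stable and contains $Y$.

\medskip\noindent\emph{Step 1: the case $\mf r\cap\mf p\neq0$.}
After conjugation, $x$ centralizes a nonzero dominant element of $\mf a$. So $x$ is a real point of a maximal proper standard real Levi subgroup of $\Int(\g_\C)$. Let $\mf l$ be the simple ideal of the corresponding real Lie algebra that contains $[\mf m,\mf m]$. Then $x$ induces an automorphism of $\mf l$ that is inner over $\C$. The Satake diagrams give the following possibilities.
\[
\begin{array}{c|c|l}
\g&\text{required in (a)}&\mf l\\ \hline
\ex6{-14}&\mf s_1&\su(5,1),\ \so(7,1)\\
\ex6{-26}&\mf s_2&\so(9,1)\\
\ex7{-25}&\mf s_2&\so(9,1),\ \so(10,2),\ \ex6{-26}\\
\ex8{-24}&\mf s_1&\so(9,1),\ \so(11,3),\ \ex6{-26},\ \ex7{-25}
\end{array}
\]
For $\mf l=\ex7{-25}$, use (b). For $\mf l=\ex6{-26}$ we have $\Aut(\mf l)=\Int(\mf l)\rtimes\langle\theta\rangle$, with $\theta$ outer over $\C$. So (a) applies, and $\mf s_1\subseteq\mf s_2$.

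For classical $\mf l$, the automorphism comes from $\mathrm U(5,1)$ or $\mathrm{SO}(p,q)$, and we use Lemma \ref{planes}. In $\su(5,1)$ it gives three positive eigenlines, whose torus contains a conjugate of $\mf s_1$. In each orthogonal case it gives two planes, whose torus contains a conjugate of $\mf s_1$. For $\mathrm{SO}(9,1)$ and $\mathrm{SO}(10,2)^0$ it gives three planes, whose torus contains a conjugate of $\mf s_2$.

It remains to check that $x\in\Int(\ex7{-25})$ acts on $\so(10,2)$ through the identity component. A standard Levi subgroup of $G$ is generated by its identity component and the elements $\exp(\pi i\beta^\vee)$, for $\beta$ a real root \cite[Theorems 7.53 and 7.55]{Kn}. The real roots are the long roots of $C_3$. Each is either a root of $\so(10,2)$ or orthogonal to all its roots, which gives the claim.

\medskip\noindent\emph{Step 2: reduction to a quasi-split subalgebra.}
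From now on $\mf r\subseteq\mf k$. Thus $Y=0$, and $s$ commutes with $\theta$. Choose $\mf d\subseteq\mf r$ maximal abelian, and put $\mf j=\mf z(s)\cap\mf z(\mf d)$. This is a $\theta$-stable reductive subalgebra of maximal rank, and it contains the triple.

The centralizer of the triple in $\mf j$ is $\mf d$. Hence $\mf d$ is the centre of $\mf j$, and $e$ is distinguished in $[\mf j,\mf j]_\C$. By Lemma \ref{qs}, $\mf j$ is quasi-split. As $x$ centralizes $\mf d$, it suffices to find a conjugate of $\mf s_n$ in $\mf d$. Let $\Psi$ be the root system of $\mf j$. The coroots of $\Psi^\perp$ lie in $\mf d_\C$.

\medskip\noindent\emph{Step 3: $\g=\ex6{-26}$, or $\g=\ex7{-25}$ and $x\notin G$.}
In both cases the fixed algebra $\mf k^s$ has rank $4$. In the first, $\mf k=\mf f_4$. In the second, $s$ acts on $\mf k=\mf e_6\oplus\R$ by an outer automorphism of $\mf e_6$ and by $-1$ on $\R$.

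Every Cartan subalgebra of $\mf j$ is therefore maximally split in $\g$, and we may assume $\mf c\subseteq\mf j$. The system $\Psi$ has no real root, since otherwise a Cayley transform would give a less split Cartan subalgebra of $\mf j$. Now $\sigma$ preserves a base of $\Psi$, and the highest root of a $\sigma$-stable component would be real. So $[\mf j,\mf j]$ is a complex Lie algebra. Its restricted roots have norm $1$, and they span $\mf a^*$ because $\mf d\subseteq\mf k$.

For $\ex6{-26}$, these restricted roots form $A_2$. So $\Psi=2A_2$, and Lemma \ref{triality} puts a conjugate of $\mf s_2$ in $\mf d$.

For $\ex7{-25}$, they form a rank three subsystem of the system $A_3$ of short roots of $C_3$, hence all of it. So $\Psi=2A_3$. By (T2), $\Psi$ lies in a $D_6$ and is orthogonal to some root. This root is orthogonal to $\mf a^*$, so it is a root of $\mf m$. Thus $\mf d$ contains a conjugate of $\mf s_1$.

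\medskip\noindent\emph{Step 4: $x\in G$, and $\g$ is $\ex6{-14}$, $\ex7{-25}$ or $\ex8{-24}$.}
Now $s\in K$, so $s$ and $\exp\mf d$ lie in a common maximal torus of $K$. Hence $\mf j$ contains a compact Cartan subalgebra, and we compute $\Psi$ with respect to it.

If $\Psi^\perp$ contains a noncompact root $\gamma$, adjoin $\pm\gamma$ to $\Psi$. This adds an ideal $\su(1,1)$ to $\mf j$, keeps $\mf j$ quasi-split, and shrinks its centre. We may therefore assume that all roots in $\Psi^\perp$ are compact. Then $\Psi$ is nonempty, so it contains a noncompact root.

\emph{It suffices to show that $\Psi^\perp$ contains a subsystem $A_n$.} Indeed, Cayley transforms along orthogonal real roots show that $\mf s_n$ is the torus of a system $A_n$ of compact roots orthogonal to some noncompact root. Any such system lies in the component $D_5$, $E_6$ or $E_7$ of the roots of $\mf k$. (For $\ex8{-24}$ we have $\mf p_\C=\C^{56}\otimes\C^2$, so the component $A_1$ is orthogonal to no noncompact root.) All such systems are conjugate under the Weyl group of $K$.

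The simple ideals of $\mf j$ are quasi-split and have compact Cartan subalgebras. Their real ranks have sum $r\le\dim\mf a\le4$. So each ideal is $\so(4,4)$, $\so(6,4)$, $\ex62$, or a unitary algebra of type $A_l$ and real rank $\lceil l/2\rceil$. If $r=\dim\mf a$, we may compute the type of $\Psi^\perp$ using a maximally split Cartan subalgebra of $\mf j$, which is conjugate to $\mf c$. If moreover $\Sigma$ is reduced, then no $A_l$ with $l$ even occurs. There are four cases.

\begin{itemize}
\item \emph{$\g=\ex6{-14}$, or $\g=\ex7{-25}$ and $r\le2$.} The type of $\Psi$ is one of $A_1$, $A_2$, $A_3$, $A_4$, $2A_1$, $A_2+A_1$, $2A_2$. Each of these occurs in $A_n^\perp=A_5$. By (T2), $\Psi$ is conjugate into $A_n^\perp$.

\item \emph{$\g=\ex7{-25}$ and $r=3$.} The type is $3A_1$, $A_3+A_1$ or $A_5$. With respect to $\mf c$, a $\sigma$-stable base consists of real roots together with zero, one or two conjugate pairs. The pairs restrict to short roots of $C_3$, which in the last case have inner product $-1/2$. Real roots are orthogonal to the roots of $\mf m$. So Lemma \ref{triality} gives $A_2\subseteq\Psi^\perp$.

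\item \emph{$\g=\ex8{-24}$ and $r\le3$.} The type of $\Psi$ occurs in $A_6$, $A_4+A_2$ or $3A_2$, hence in $E_7$. It is not one of the exceptions for $E_8$ in (T2). So $\Psi$ is conjugate into $E_7=A_1^\perp$.

\item \emph{$\g=\ex8{-24}$ and $r=4$.} If $\Psi$ is $D_4$, $D_5$ or $E_6$, it is conjugate into $E_7$. Otherwise it is $4A_1$, $A_3+2A_1$, $2A_3$, $A_5+A_1$ or $A_7$. With respect to $\mf c$, it then contains four orthogonal real roots. So its span contains all the real roots, which form a system $D_4$. Hence $\Psi$ is not a Levi subsystem, and (T2) again conjugates it into $E_7$.\qedhere
\end{itemize}
\end{proof}

\section{Minimality}\label{necessity}

We prove (ii)$\Rightarrow$(iii). The compact case is immediate, so let $\g$ be noncompact and let $\h$ satisfy (ii). We may assume $\mf c\subseteq\h$. Then $\h_\C$ is the sum of $\mf c_\C$ and the root spaces of a closed, $\sigma$-stable set of roots $\Gamma$.

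\begin{lemma}\label{structure}
There are a base $\Pi$ of $\Sigma$ and a dominant element $Y\in\mf a$ with the following properties, where $\mf n$ is the sum of the positive restricted root spaces.
\begin{enumerate}
\item[(a)] For $\alpha\in\Gamma$ we have $\alpha(Y)\ge0$, with equality if and only if $-\alpha\in\Gamma$.
\item[(b)] $Y$ lies in a fundamental Cartan subalgebra. In particular, $\Gamma=-\Gamma$ if $\g$ has a compact Cartan subalgebra.
\item[(c)] Every nilpotent element of $\g$ is conjugate into $\mf n\cap\h$.
\item[(d)] Every $\lambda\in\Pi$ is the restriction of some $\alpha_\lambda\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the Killing dual of $\sum_{\beta\in\Gamma}\beta$. It lies in $\mf a$, as $\Gamma$ is $\sigma$-stable. Choose $\Pi$ so that $Y$ is dominant.

Let $\alpha\in\Gamma$. The $\alpha$-string through a root other than $\pm\alpha$ meets $\Gamma$ in an upper segment. It therefore contributes a nonnegative amount to $\alpha(Y)$, and contributes zero if $-\alpha\in\Gamma$. The roots $\pm\alpha$ contribute zero if $-\alpha\in\Gamma$, and a positive amount otherwise. This proves (a).

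Thus $\h=\mf l\oplus\mf u$, where $\mf l=\mf z_\h(Y)$ is reductive and $\mf u\subseteq\mf n$ is an ideal of $\h$. The $\mf l$-component of $X\in\h$ is
\[
X_{\mf l}=\lim_{t\to\infty}\Ad(\exp(-tY))X .
\]
Take $X$ regular in a fundamental Cartan subalgebra contained in $\h$. Semisimple orbits are closed, so $X_{\mf l}$ is conjugate to $X$. Its centralizer is a fundamental Cartan subalgebra containing $Y$, which proves (b).

If $X\in\h$ is nilpotent, then so is $X_{\mf l}$. The analytic subgroup of $\mf l$ conjugates $X_{\mf l}$ into $\mf l\cap\mf n$ and preserves $\mf u$. With (ii), this proves (c).

Finally, let $X\in\mf n$ have a nonzero component in every simple restricted root space. This property is preserved by the minimal parabolic subgroup $P$. Suppose that $\Ad(g)X\in\mf n$, with $g$ in the Bruhat cell $PwP$. Then $w\Pi$ consists of positive roots, so $g\in P$. Applying (c) to $X$ now gives (d).
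\end{proof}

\paragraph{Quasi-split algebras.}
The roots restricting to a given $\lambda\in\Pi$ form one $\sigma$-orbit of simple roots. By (d), $\Gamma$ contains all positive roots. By (a), $\Gamma=\{\alpha:\alpha(Y)\ge0\}$. By (b), we can perturb $Y$ to a generic element of the split part of a fundamental Cartan subalgebra. The resulting fundamental parabolic lies in $\h$.

\paragraph{The algebra $\mf{sl}_n(\HH)$.}
Take $\mf c$ to consist of complex diagonal matrices. By (d), for each $l$ the algebra $\h$ contains $\C E_{l,l+1}$ or $\C jE_{l,l+1}$. After conjugating by a diagonal matrix with entries in $\{1,j\}$, it contains every $\C E_{l,l+1}$. Together with $\mf c$, these generate the standard subalgebra.

\paragraph{Two test elements.}
Consider a Hermitian space of signature $(p,q)$ over $\R$, $\C$ or $\HH$, with $p>q\ge1$. Let $e'$ be a nilpotent of its isometry algebra with a Jordan block of size $2q+1$.

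Put $b=\min(p-q,q)$ and write $q=q_1+\dots+q_b$ with all $q_\nu\ge1$. Let $e''$ have $b$ orthogonal Jordan blocks of signatures $(q_\nu+1,q_\nu)$, and vanish on their complement, which is positive definite of dimension $d$. The kernel of each block is isotropic. Hence
\begin{equation}\label{test}
\ker e''\text{ contains no positive definite subspace of dimension greater than }d .
\end{equation}

\paragraph{The algebras $\su(p,q)$, $\mf{sp}(p,q)$, $\so^*(2n)$, and $\so(p,q)$ with $pq$ even.}
By (b), $\h$ is reductive, and it contains a compact Cartan subalgebra. The closed subsystems of the classical root systems give an orthogonal decomposition $V=\bigoplus V_\nu$ of the natural module with $\h=\bigoplus\h_\nu$. (For $\su(p,q)$, take the traceless part.) Each $\h_\nu$ is either the full isometry algebra of $V_\nu$, or the unitary algebra centralizing a skew-adjoint complex structure on $V_\nu$. In the real case, at most one $V_\nu$ has odd dimension.

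The algebras $\so^*(2n)$ and $\mf{sp}(q,q)$ contain a nilpotent with a single quaternionic Jordan block. So there is only one summand. Then $\h=\g$, or $\h=\mf u(a,a')$ with $|a-a'|\le1$, as required.

In the remaining cases we may assume $p>q$, since $\su(q,q)$ and $\so(q,q)$ are quasi-split. As $\h$ contains a conjugate of $e'$, one summand $V_1$ carries a block of size $2q+1$. So $V_1$ has signature $(p_1,q)$, and $V_1^\perp$ is positive definite. Every nilpotent of $\h$ kills $V_1^\perp$, so \eqref{test} gives $p-p_1\le d$. This settles $\su(p,q)$ and $\mf{sp}(p,q)$.

In the real case $\h_1=\so(V_1)$, since the real Jordan blocks of a nilpotent in a unitary algebra come in pairs. It remains to show that $p-p_1$ is even. This is clear if $\dim V$ is even. If $\dim V$ is odd, then $\h$ contains a Cartan subalgebra whose kernel in $V$ is a negative line. This line lies in the summand of odd dimension, which must therefore be $V_1$.

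\paragraph{The algebra $\so(p,q)$ with $pq$ odd and $p>q$.}
Put $r=(p-q)/2$. Use the usual coordinates $\varepsilon_1,\dots,\varepsilon_q$ on $\mf a$ and $\delta_1,\dots,\delta_r$ on $i\mf t$. Each $\delta_j$ corresponds to a positive definite plane $P_j$, and $\sigma\delta_j=-\delta_j$. By (d), $\Gamma$ contains all $\varepsilon_l-\varepsilon_{l+1}$, and
\[
\emptyset\ne I':=\{j:\varepsilon_q\pm\delta_j\in\Gamma\}\ \subseteq\ I:=\{j:\varepsilon_1\pm\delta_j\in\Gamma\}.
\]
If $q=1$, this already gives a standard subalgebra. So let $q\ge3$.

By (b) and dominance, $\varepsilon_l(Y)=0$ for $l\ge2$. By (a), the roots of $\Gamma$ not involving $\varepsilon_1$ occur together with their negatives. Closedness now shows that $\Gamma$ contains:
\begin{itemize}
\item all roots formed from $\varepsilon_2,\dots,\varepsilon_q$ and the $\delta_j$ with $j\in I'$;
\item all $\varepsilon_1\pm\varepsilon_l$ with $l\ge2$, and all $\varepsilon_1\pm\delta_j$ with $j\in I$.
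\end{itemize}
It also shows that $\varepsilon_l\pm\delta_j\in\Gamma$ with $l\ge2$ forces $j\in I'$.

By (c) we may take $e''\in\mf n\cap\h$. Then $e''$ kills the planes $P_j$ with $j\notin I$, and maps those with $j\notin I'$ into the line of weight $\varepsilon_1$. By \eqref{test},
\[
2(r-|I|)\le d,\qquad 2(r-|I'|)-1\le d .
\]
If $d=0$, then $I=I'=\{1,\dots,r\}$. Otherwise $d=2k-1$, so at most $k$ indices lie outside $I'$ and at most $k-1$ lie outside $I$. After renumbering, $I'\supseteq\{k+1,\dots,r\}$ and $1\in I$. In both cases $\h$ contains a standard subalgebra.

\paragraph{The algebra $\mf f_{4(-20)}$.}
By (b) and (d), $\Gamma$ contains $\pm\alpha$ and $\pm\sigma\alpha$, where $\alpha|_{\mf t}$ is a spin weight of $\so(7)$. Such a weight is orthogonal to an $A_2$ of roots of $\so(7)$. The independent roots $\alpha,\sigma\alpha$ generate the orthogonal complement of this subsystem, which also has type $A_2$. So $\h$ contains a conjugate of $\mf z(\mf s_2)$.

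\paragraph{Type $E$.}
Let $\Delta=\{\alpha_\lambda,\sigma\alpha_\lambda:\lambda\in\Pi\}\subseteq\Gamma$. For distinct $\lambda,\mu\in\Pi$ we have
\[
(\alpha_\lambda,\sigma\alpha_\lambda)=2(\lambda,\lambda)-2,\qquad
(\alpha_\lambda,\alpha_\mu)+(\alpha_\lambda,\sigma\alpha_\mu)=2(\lambda,\mu).
\]
Both terms on the left of the second equation are $0$ or $-1$, since $\lambda-\mu\notin\Sigma\cup\{0\}$. By (T1), $\Delta$ is therefore a base of a subsystem of the following type:
\[
\begin{array}{ccccc}
\ex6{-26}&\ex7{-25}&\ex6{-14}&\ex7{-5}&\ex8{-24}\\ \hline
2A_2&A_5&A_4&E_6&E_6
\end{array}
\]
In the first two cases, Lemma \ref{triality} and (T2) show that $\Delta$ is a base for a conjugate of $\mf z(\mf s_2)$. So $\h$ contains a Borel subalgebra of this conjugate. For $\ex7{-25}$ it contains the whole conjugate, because $\Gamma=-\Gamma$.

In the last three cases $\Gamma$ is a subsystem. Let $\Gamma_1$ be its component containing $\Delta$. The other components are orthogonal to $\mf a^*$, so they give compact ideals of $\h$. Hence every nilpotent of $\h$ lies in the ideal with root system $\Gamma_1$.

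For $\ex6{-14}$, the type of $\Gamma_1$ is $A_4$, $D_5$, $A_5$ or $E_6$. The inclusions $\su(2,1)^2\subseteq\su(4,2)\subseteq\g$ give a real nilpotent that is regular in a complex Levi subalgebra of type $2A_2$. By (T3), this excludes $A_4$ and $D_5$.

For $\ex7{-5}$ and $\ex8{-24}$, the type of $\Gamma_1$ is $E_6$, $E_7$ or $E_8$. We have
\[
\su(4,3)\subseteq\su(4,4)\subseteq\ex7{-5}\subseteq\ex8{-24},
\]
where the middle inclusion is a symmetric pair in Berger's list \cite{Berger}. This gives a real nilpotent that is regular in a complex Levi subalgebra of type $A_6$. By (T3), it excludes $E_6$.

So either $\h=\g$, or $\Gamma_1=\gamma^\perp$ for a root $\gamma$ of $\ex6{-14}$ or $\ex8{-24}$. In the latter case $\gamma$ is orthogonal to $\mf a^*$, so it is a root of $\mf m$. Thus $\h$ contains a conjugate of $\mf z(\mf s_1)$. This completes the proof of (ii)$\Rightarrow$(iii).

\section{Proofs of the main results}\label{end}

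In an o-minimal expansion of a real closed field, definable linear groups are $C^1$ manifolds and have Lie algebras. Definably connected subgroups are determined by their Lie algebras, and the Lie algebra of $N_G(\h)$ is the normalizer of $\h$ \cite[\S2]{PPS}. Sard's theorem also holds: the critical values of a definable $C^1$ map have empty interior \cite{BO}.

\begin{lemma}\label{sard}
Let $\g$ be a simple Lie algebra over a real closed field $F$, and let $H$ cover $G=\Aut(\g)^0$. Assume that $H$ is definable in an o-minimal expansion of $F$, or that $F=\R$ and $H$ is a Lie subgroup with countably many components. Then its Lie algebra $\h$ satisfies (ii), and $H^0=N_G(\h)^0$.
\end{lemma}

\begin{proof}
Let $\mf c'$ be any Cartan subalgebra. The set of elements of $G$ whose fixed space in $\g$ is conjugate to $\mf c'$ has nonempty interior. This is standard over $\R$, and transfers to $F$ by Tarski's principle.

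By Sard's theorem, this set contains a regular value $gyg^{-1}$ of the surjection
\[
G\times H\to G,\qquad(g,y)\mapsto gyg^{-1}.
\]
Surjectivity of the differential says that $\g=\h+(\Ad y-1)\g$. Thus $\Ad y-1$ is bijective on $\g/\h$, and the fixed space of $y$ lies in $\h$. So $\h$ contains a conjugate of $\mf c'$.

In particular $\h$ is self-normalizing, which gives $H^0=N_G(\h)^0$. If $e$ is nilpotent, then after conjugation $\exp(\ad e)\in H$. Its logarithm $\ad e$ is a polynomial in it, and so preserves $\h$. Hence $e\in\h$.
\end{proof}

This gives (i)$\Rightarrow$(ii), and Theorem \ref{D} is proved. The next lemma is a form of Wiegold's argument for solvable groups \cite{Wie}.

\begin{lemma}\label{wiegold}
Let $N$ be a solvable normal subgroup of a group $G$. If $H$ covers $G$ and $HN=G$, then $H=G$.
\end{lemma}

\begin{proof}
We may assume $N\ne1$. Let $A$ be the last nontrivial term of its derived series. By induction on the derived length, applied in $G/A$, we have $HA=G$. As $A$ is abelian, $H\cap A$ is normal in $G$. It contains a conjugate of every element of $A$, so $A\subseteq H$.
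\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Each real simple Lie algebra, with representatives of its finitely many classes of standard subalgebras, is defined over the real algebraic numbers. For a fixed such algebra, the following are therefore first-order statements about the ordered field:
\begin{itemize}
\item every standard subgroup covers $\Aut(\g)^0$;
\item every subalgebra satisfying (ii) is normalized by some standard subgroup.
\end{itemize}
They hold over $\R$ by Theorem \ref{D}, and hence over every $F_i$. The first gives (1), since covering passes to direct products and to preimages.

For (2), let $\bar H$ be the image of $H$ in $\prod G_i$. Conjugation by the product acts on $G_i$ through $G_i$ itself, so $H_i=\bar H\cap G_i$ covers $G_i$. In the definable case, $H_i$ is definable in the o-minimal structure induced on $F_i$. In the Lie case, it is a Lie subgroup with countably many components. By Lemma \ref{sard} and the second statement above, $H_i^0=N_{G_i}(\h_i)^0$ contains a standard subgroup of $G_i$. This proves (2).

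For (3), it suffices to show that a covering subgroup $H$ contains $R$. This is clear if $R$ is central. Suppose that $H$ is maximal. By Lemma \ref{wiegold}, $HR$ is proper. In the definable case it is definable. In the Lie case it is closed, because the Lie algebra of $\bar H$ is self-normalizing, so that $\bar H$ is open in the normalizer of this algebra. Hence $HR=H$.

For (4), only the quasi-split row can give more than one class. If there is a compact Cartan subalgebra, the only fundamental parabolic is $\g$. In the remaining cases the fundamental parabolics are:
\begin{itemize}
\item for complex $\g$, the Borel subalgebras;
\item for $\so(p,q)$ with $pq$ odd, the stabilizers of isotropic lines;
\item for $\ex66$, the parabolics of Levi type $D_4$;
\item for $\mf{sl}_l(\R)$, the stabilizers of flags whose steps all have dimension $2$, except for one step of dimension $1$ when $l$ is odd.
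\end{itemize}
Each family is a single class, except that for $l=2n+1$ the step of dimension $1$ has $n+1$ possible positions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The list consists exactly of the algebras whose standard subalgebra is the whole algebra. If some $\g_i$ is not listed, a standard subgroup is proper and covers $G$. If all are listed and $H$ covers $G$, then $HR=G$ by Theorem \ref{A}(2). So $H=G$ by Lemma \ref{wiegold}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The list consists exactly of the algebras whose standard subalgebras are solvable. If all $\g_i$ are listed, a standard subgroup is solvable and covers $G$. Conversely, suppose that a solvable subgroup covers $G$. The Zariski closure in $G_i$ of its projection is solvable and semialgebraic, and it covers $G_i$. By Theorem \ref{A} it contains a standard subgroup of $G_i$, so $\g_i$ is listed.
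\end{proof}

\end{document}
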